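\documentclass[aps,pre,onecolumn,amsmath,amssymb]{revtex4}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title{Single and Concentric Ring Kinks in Inhomogeneous Klein-Gordon Models:\\
Existence, Stability and Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study stationary ring kinks of the two-dimensional sine-Gordon and $\phi^4$
models in the external potential $A\sech r$. Earlier computations found a stable
ring for $A<0$, whose field stalls at the saddle of the intrinsic potential, and
no ring for $A>0$. We prove that this half-kink exists precisely beyond a linear
threshold, is unique, and is nonlinearly stable. For $A<0$ it is the only stable
ring of the $\phi^4$ model. In the sine-Gordon model it is the first member of a
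ladder of stable states with $1,2,\dots,N(A)$ concentric fronts, and such ladders
exist for both signs of $A$. By controlling an adiabatic invariant up to the
separatrix, we determine $N(A)$ to within $O(\ln^2|A|)$. To leading order it is
$0.1045\ldots\times\sqrt{|A|}\ln|A|$. Full ring kinks are also shown to exist in
both models at $A=100$.
\end{abstract}

\maketitle

\section{Introduction}

A kink that is bent into a circle shrinks under its own tension. This collapse has
been studied in the sine-Gordon (sG) equation since the
1970s~\cite{christiansen,samuelsen}, and more recently as a way of producing fast
breathers~\cite{caputo}. Derrick's argument~\cite{derrick} excludes a static ring
in a homogeneous medium. It can be evaded by specially chosen singular weights, for
which the radial problem reduces to a first order equation~\cite{bazeia,morris}.

Kevrekidis, Danaila, Caputo and Carretero-Gonz\'alez~\cite{KDCC} proposed holding
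the ring with a smooth, localized inhomogeneity. Guided by a formal filament
reduction, they computed a spectrally stable ring for $V_{\rm ext}=A\sech r$ with
$A<0$, in both the sG and $\phi^4$ models. For $A>0$ they found none. Their ring is
only half of a kink: as $|A|$ grows, its central value saturates at the saddle of
the intrinsic potential. They called this an ``impenetrable barrier'' and left its
explanation, together with a quantitative radial theory, as open problems. Later
studies refined the collective coordinate description of moving fronts and
rings~\cite{gatlik,schwarz}. To our knowledge they do not settle these questions.

Rigorous results are available in neighboring settings. For a fixed positive
weight, stable thin interfaces have been constructed near nondegenerate minimizers
of a weighted length~\cite{nefedov,li}. In one dimension, clusters of layers are
known~\cite{nakashima}, and highly oscillatory solutions, including those of a
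pendulum of slowly varying length, have been described through a limiting adiabatic
profile~\cite{felmer,boscaggin}. This last line of work is the closest in method to
our count. Also in one dimension, a point defect supports a stable localized sG
state above a threshold~\cite{moroni}. A junction whose coupling jumps in sign
supports a stable $\pi$-kink, whereas its $3\pi$-kink is unstable~\cite{derks}.

Here we treat the model of Ref.~\cite{KDCC} on the whole plane, without an ansatz.
We prove the existence, uniqueness and nonlinear stability of the half-kink, with a
sharp threshold. We show that the barrier holds for all stable $\phi^4$ states when
$A<0$, and that it fails for sG. Our main result is that the same potential holds
$n$ concentric sG fronts in stable equilibrium for every $n\le N(A)$, where
\[
N(A)=\cN(A)+O(\ln^2|A|),\qquad A\to\pm\infty ,
\]
and $\cN(A)$ is an explicit integral of size $\sqrt{|A|}\ln|A|$. The upper bound
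applies to all localized static states, including unstable and nonradial ones.
Compared with the limit profiles of Refs.~\cite{felmer,boscaggin}, the new features
are the determination of the maximal state with a logarithmic remainder, the
treatment of a weight that changes sign on an unbounded domain, and stability
against all two-dimensional perturbations.

Section~\ref{sec:theory} contains the analysis. It passes from a construction of
stable states to the half-kink, and then to the adiabatic invariant and the count.
Section~\ref{sec:examples} treats specific values of $A$ by hand, and
Sec.~\ref{sec:concl} lists what remains open.

\section{Theoretical Analysis}
\label{sec:theory}

\subsection{A Preamble: the Radial Problem as a Pendulum}

The model is
\begin{equation}
u_{tt}=\Delta u-a(r)f(u),\qquad a=1+A\sech r,\qquad f=V',
\label{kg}
\end{equation}
on $\R^2$, with $u$ measured from the vacuum at infinity. For sG, $V=1-\cos u$ and
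the saddle is $u_s=\pi$. For $\phi^4$ we put $\phi=1-u$, so that
$V=u^2(2-u)^2/2$ and $u_s=1$. The conserved energy is
$\frac12\int u_t^2+\cE(u)$, where $\cE(u)=\int[\frac12|\nabla u|^2+aV(u)]$.

A \emph{state} is a static solution $u\in H^1(\R^2)$. It is \emph{stable} if the
linearization $L=-\Delta+af'(u)$ is nonnegative. It is \emph{nonlinearly stable} if
it is also Lyapunov stable for Eq.~(\ref{kg}) in $H^1\times L^2$, with no symmetry
imposed on the perturbations.

We use the following standard facts. States are smooth and decay exponentially
with their derivatives. The essential spectrum of $L$ is $[f'(0),\infty)$. If the
bottom of the spectrum lies below $f'(0)$, it is a simple eigenvalue with a positive
eigenfunction. Equation~(\ref{kg}) is well posed in $H^1\times L^2$ for as long as
this norm stays bounded.

A classical consequence is that \emph{every stable state is radial}. Indeed, the
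angular derivative of $u$ lies in the kernel of $L\ge0$ and has zero mean on
circles, so it vanishes.

Let $s=\ln r$, and let a dot denote $d/ds$. Radial states obey
\begin{equation}
\ddot u=bf(u),\qquad b=r^2a,\qquad
\dot b=r^2[2-Ag(r)],\qquad g=(r\tanh r-2)\sech r .
\label{radial}
\end{equation}
Integrating the derivative of $\dot u^2/2-bV(u)$ gives $\int\dot b\,V(u)\,ds=0$. Now
$g<0$ for $r\le2$, and $g<2(r-2)e^{-r}\le2e^{-3}$ for $r>2$. Also $g>-2$ for $r>0$.
Hence \emph{for $-1\le A\le e^3$ the vacuum is the only radial state}. This agrees
with the unsuccessful search of Ref.~\cite{KDCC} for $A>0$, but only up to
$A\approx20$.

For sG, put $q=|b|$ and $W(v)=1-\cos v$. Let $v=\pm u$ modulo $2\pi$ where $b>0$,
and $v=\pi\pm u$ modulo $2\pi$ where $b<0$. Then Eq.~(\ref{radial}) is a pendulum,
\begin{equation}
\ddot v=q\sin v,\qquad H=\tfrac12\dot v^2-qW(v),\qquad \dot H=-\dot q\,W(v).
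\label{pend}
\end{equation}
The function $H$ is continuous across a zero of $b$. For a state it vanishes at
$s=\pm\infty$. Where $H>0$ the pendulum rotates and $u$ is strictly monotone.

Suppose that $\dot b\ge b>0$ on $[s',\infty)$, and write $H'=H(s')$ and
$q'=q(s')$. On this interval a state has $0\le H\le H'$, and so
$|\dot u|\le\sqrt{2H'+4q}\le\dot q\sqrt{2H'+4q'}/q'$. Since $W\dot u$ is the
derivative of $u-\sin u$, and $\int_{s'}^\infty\dot qW\,ds=H'$, we obtain
\begin{equation}
|u(s)|\le1+\frac{H'\sqrt{2H'+4q'}}{q'},\qquad s\ge s'.
\label{tail}
\end{equation}

\subsection{Stable KG Rings from Subsolutions}

All our existence results for multiple or full kinks rest on the next lemma, which
holds for both models. Its first step is the variational form of Perron's method:
a minimizer of the energy among the functions lying between a weak subsolution and
a weak supersolution is a solution~\cite{struwe}. The proof of that fact uses only
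compactly supported variations, so it applies on $\R^2$.

\begin{lemma}\label{lem:sub}
Let $\underline u\in H^1$ be continuous, nonnegative, compactly supported and not
identically zero, with $\Delta\underline u\ge af(\underline u)$ weakly. Let
$\bar u>\max\underline u$ be a constant with $f(\bar u)=0$. Then there is a
nonlinearly stable state with $\underline u<u<\bar u$.
\end{lemma}

\begin{proof}
We minimize $\cE$ on $\mathcal K=\{u\in H^1:\underline u\le u\le\bar u\}$. As $a-1$
is integrable, $\cE$ is bounded below on $\mathcal K$, and an upper bound on $\cE$
bounds $\int|\nabla u|^2$ and $\int V(u)$. With $\Phi(u)=\int_0^u\sqrt V$, the planar
Sobolev inequality $\|\Phi(u)\|_2\le C\|\nabla\Phi(u)\|_1$ then bounds the area of
$\{u>1/2\}$. Off that set, $u^2\le CV(u)$. Minimizing sequences are therefore
bounded in $H^1$. Since $a>0$ outside a disk, $\cE$ is weakly lower semicontinuous,
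and minimizers exist.

The minimizers are states. By elliptic estimates they form a compact set for
locally uniform convergence, so we can choose one, $u$, with the largest value of
$u(0)$. The strong maximum principle gives $0<u<\bar u$. It then gives
$u>\underline u$, because $\underline u$ has compact support. Small smooth
variations of compact support thus stay in $\mathcal K$, and $L\ge0$.

By conservation of energy, it remains to find $j\ge2$ and $c>0$ such that
\begin{equation}
\cE(z)-\cE(u)\ge c\,\|z-u\|_{H^1}^{\,j}\qquad\text{for $z$ near $u$ in $H^1$}.
\label{well}
\end{equation}
If $L$ has no kernel, this holds with $j=2$. Otherwise the kernel is spanned by a
function $\chi>0$. The map $z\mapsto-\Delta z+af(z)$ is analytic from $H^2$ to
$L^2$. The implicit function theorem therefore gives an analytic curve
$u_\tau=u+\tau\chi+h_\tau$ in $H^2$, with $h_\tau\perp\chi$ and $h_\tau=O(\tau^2)$,
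along which $\cE'(u_\tau)$ is a multiple of $\chi$.

For small $\tau$, the function $u_\tau$ is uniformly close to $u$. Its positive
part $u_\tau^+$ then belongs to $\mathcal K$, and $a>0$ wherever $u_\tau<0$. Thus
$\cE(u_\tau)\ge\cE(u_\tau^+)\ge\cE(u)$. For $\tau>0$ the last inequality is strict,
since $u_\tau(0)>u(0)$. By analyticity, $\cE(u_\tau)-\cE(u)\ge c|\tau|^j$ for some
$j$. Finally, any $z$ near $u$ can be written as $u_\tau+\eta$ with
$\eta\perp\chi$. As $\cE$ is $C^2$ on $H^1$ and $L$ is coercive on $\chi^\perp$, we
have $\cE(z)\ge\cE(u_\tau)+c\|\eta\|_{H^1}^2$. This proves Eq.~(\ref{well}).
\end{proof}

For an sG state, define the \emph{number of fronts} as
$n(u)=\lceil\max|u|/2\pi\rceil$. Let $N(A)$ be the supremum of $n(u)$ over all
stable states. The periodicity of $V$ has the following consequence.

\begin{theorem}\label{thm:ladder}
In the sG model, $N(A)$ is finite for every $A$. For each integer $1\le n<N(A)$
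there is a nonlinearly stable state with exactly $n$ fronts. No state, whether or
not it is stable or radial, has more than $N(A)+1$ fronts.
\end{theorem}

\begin{proof}
Radial states satisfy $|\dot u(s)|\le\int_{-\infty}^sq$. Together with
Eq.~(\ref{tail}) at a fixed large $s'$, this bounds them uniformly, so $N(A)$ is
finite.

Let $u$ be any state, with its sign chosen so that $\max u=\max|u|$, and let
$1\le n<n(u)$. The function $\underline u=[u-2\pi(n(u)-n)]^+$ is the maximum of two
solutions, hence a subsolution, and it has compact support. Its maximum lies in
$(2\pi(n-1),2\pi n)$, the upper endpoint being excluded by the strong maximum
principle. Lemma~\ref{lem:sub} with $\bar u=2\pi n$ gives a nonlinearly stable state
with $n$ fronts. Both remaining claims follow.
\end{proof}

\subsection{The Half-Kink and the Saddle Barrier}

We now take $A<-1$, which includes the rings computed in Ref.~\cite{KDCC}. Then $a$ is
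negative inside the circle of radius $R=\operatorname{arccosh}|A|$. The saddle is a
minimum of $aV$ there, which is why the field can rest on it. The vacuum is
unstable exactly when $A<A_c$, where
\begin{equation}
A_c=-\inf_{w\in H^1\setminus\{0\}}
\frac{\int[\,|\nabla w|^2/f'(0)+w^2\,]}{\int w^2\sech r}.
\label{Ac}
\end{equation}
Two devices below are adapted from the theory of reaction-diffusion patterns.
These are testing stability with a weighted derivative~\cite{yanagida,bandle}, and
testing it with $f(u)$ itself~\cite{brown}.

\begin{theorem}\label{thm:half}
Let $A<-1$.

(i) Every nonzero stable state is strictly monotone in $r$. For $\phi^4$ it
satisfies $0<u<1$. For sG it is, up to sign, positive with
$0<u(0)-2\pi(n(u)-1)<\pi$.

(ii) In either model, nonzero stable states exist if and only if $A<A_c$. In that
case exactly one state satisfies $0<u<u_s$. It has $L>0$ and is nonlinearly stable.
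\end{theorem}

\begin{proof}
(i) Put $\psi=u_r/\sqrt{|a|}$ and $\kappa=a_r/(2a)$. Differentiating the radial
equation gives $Lu_r=-u_r/r^2-2\kappa(u_{rr}+u_r/r)$. Hence, for $r\ne R$,
\[
L\psi=-\Gamma\psi,\qquad
\Gamma=\frac1{r^2}+\frac\kappa r+\kappa^2-\kappa_r,\qquad
2\kappa_r=\frac{1-|A|\cosh r}{(\cosh r-|A|)^2}-\sech^2r<0 .
\]
The first three terms of $\Gamma$ have a positive sum, so $\Gamma>0$.

Suppose that $u_r$ vanishes at some $\hat r>0$. Restrict $\psi$ to $r<\hat r$ if
$\hat r\le R$, and to $r>\hat r$ otherwise, and extend it by zero. If $\hat r=R$,
the equation gives $u_{rr}(R)=0$, so $\psi=O(|r-R|^{3/2})$ and
$\psi_r=O(|r-R|^{1/2})$. In every case we obtain an $H^1$ function, which is nonzero
by uniqueness for the radial equation. On it the quadratic form of $L$ equals
$-\int\Gamma\psi^2<0$. This contradiction proves monotonicity.

Next, every state satisfies
\begin{equation}
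Lf(u)=-f''(u)|\nabla u|^2 .
\label{Lf}
\end{equation}
For $\phi^4$, the product $ff''=24u(u-2)(u-1)^2$ is positive outside $[0,2]$.
Testing with $f(u)$ restricted to $\{u\notin[0,2]\}$ shows that this set is empty
if $u$ is stable. So in both models we may take $u$ positive and decreasing. Then
$a(0)f(u(0))=2u_{rr}(0)\le0$, and $f(u(0))\ne0$ because $u$ is not constant. Hence
$f(u(0))>0$, which gives the stated ranges.

(ii) Suppose that a nonzero stable state exists. By (i) and
Theorem~\ref{thm:ladder}, there is one with $0<u<u_s$. Take $F=\tan(u/2)$ for sG
and $F=(1-u)^{-2}-1$ for $\phi^4$. Then $F'f=f'(0)F$ and $F''>0$, so
$[-\Delta+f'(0)a]F(u)=-F''(u)|\nabla u|^2$. Multiplying by $F(u)$ and integrating
gives $A<A_c$.

Conversely, if $A<A_c$, then $\cE$ takes negative values on $\{0\le u\le u_s\}$.
Minimizing over this set as in Lemma~\ref{lem:sub} gives a state with $0<u<u_s$.
On this range $f>0$ and $f''<0$. Pairing Eq.~(\ref{Lf}) with a positive ground
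state therefore excludes any eigenvalue $\le0$. Every state with $0<u<u_s$ thus has
$L>0$, and so is nonlinearly stable, radial and decreasing.

Suppose that $u_1$ and $u_2$ are two such states, with $u_1>u_2$ at the origin. Put
$y_i=\dot u_i/f(u_i)<0$, so that $\dot y_i=b-f'(u_i)y_i^2$. With
$M=\exp\int_{-\infty}^sf'(u_2)(y_1+y_2)$ we find
\[
\frac{d}{ds}\,[M(y_1-y_2)]=M\,[f'(u_2)-f'(u_1)]\,y_1^2 .
\]
Hence $M(y_1-y_2)$ increases from zero as long as $u_1>u_2$. This ordering
persists, because $y_1-y_2$ is the derivative of $\int_{u_2}^{u_1}du/f$. For large
$s$, however, $f'(u_2)>0$, and so $M\le Cf(u_2)$. It follows that
$M(y_1-y_2)\le C|\dot u_2|\to0$, a contradiction.
\end{proof}

Thus no stable $\phi^4$ state crosses the saddle, however negative $A$ is. For sG
the corresponding restriction holds only modulo $2\pi$, and the barrier fails as
soon as $N(A)\ge2$.

\subsection{The Adiabatic Invariant}

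We now consider sG with $|A|$ large and $A$ of either sign. The constants $c,C>0$
below do not depend on $A$. For orientation, a thin ring of radius $r$ has energy
proportional to $\sqrt q=r\sqrt{|a|}$. This function has a hump that separates a
valley from the origin, and our task is to find how many rings fit in the valley.

Let $\rho=2.065\ldots$ solve $\rho\tanh\rho=2$, and put $\mu^2=\rho^2\sech\rho$.

\begin{lemma}\label{lem:shape}
There are $s_*<s_0$ such that $q$ increases on $(-\infty,s_*)$, decreases on
$(s_*,s_0)$ and increases on $(s_0,\infty)$. Define $m>0$ and $s_1>s_0$ by
$m^2=q(s_*)=q(s_1)$, and set
\[
\Lambda=\ln m,\qquad\delta(s)=\min\{1,s-s_*\},\qquad d(s)=\min\{\delta(s)^2,s_1-s\}.
\]
Then $m^2=\mu^2|A|+O(1)$, $s_0-s_*\to\infty$, $s_1-s_*=\Lambda+O(1)$ and
$\int_{s_*}^{s_1}q\,ds\le Cm^2$. On $[s_*,s_1]$,
\begin{equation}
|\dot q(s)|\le\int_{s_*}^s|\ddot b|\le Cm^2\delta(s),\qquad m^2-q(s)\ge cm^2d(s).
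\label{shape}
\end{equation}
Moreover $-\dot q\ge cm^2(s-s_*)$ on $[s_*,\ln3]$, and $\dot b\ge b$ for $s\ge s_1$.
\end{lemma}

\begin{proof}
We have $g_r=\sech r\tanh r\,[3-r(2\tanh r-\coth r)]$. So $g$ increases from $-2$
to a single maximum, located beyond $r=3$, and then decreases to $0$. By
Eq.~(\ref{radial}), the first zero of $\dot b$ is at $r_*=e^{s_*}=\rho+O(1/|A|)$.
For $A<0$ it is the only zero, and $r_0=e^{s_0}=R$. For $A>0$ there is one more
zero, which is $r_0$. In both cases $r_0\to\infty$ and $r_0=O(\ln|A|)$.

On $[r_*,3]$ we have $-\dot q=r^2|A|[g(r)-g(r_*)]$ and $g_r\ge c$. This gives the
lower bound on $-\dot q$, and the second inequality of Eq.~(\ref{shape}) up to
$s_0$. For $r\ge r_0$ we have $q\le2r^2$; when $A>0$ this follows from $Ag\le2$.
For $r\ge m/2$ we have $b=r^2(1+o(1))$ and $\dot b=2r^2(1+o(1))$. These facts give
$e^{s_1}\sim m$, the rest of that inequality, and $\dot b\ge b$. The upper bounds
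follow from $\dot b(s_*)=0$ and $q+|\ddot b|\le C(r^2+|A|r^4e^{-r})$ for $r\ge2$.
\end{proof}

By Eq.~(\ref{pend}), a nonzero radial state has $H<0$ up to $s_*$, has $H$
increasing on $[s_*,s_0]$, and has $H>0$ from $s_0$ on. It therefore stays within
one period of $V$ in a central disk and is monotone outside it. So $n(u)$ does count
concentric fronts of equal polarity. Since $H+2q$ is nonincreasing on $[s_*,s_0]$
and $H$ decreases afterwards, we also have $H\le2m^2$.

For frozen values $H>0$ and $q\ge0$, define
\[
P=\sqrt{2H+2qW(v)},\qquad T(v)=\int_0^v\frac1P,\qquad S(v)=\int_0^v\frac WP ,
\]
and write $\bar T=T(2\pi)$ and $\bar S=S(2\pi)$. The action and the frequency are
\[
I(H,q)=\frac1{2\pi}\int_0^{2\pi}P\,dv,\qquad \omega(H,q)=\frac{2\pi}{\bar T}.
\]
On the separatrix $H=0$ the action is $I_0(q)=4\sqrt q/\pi$. From
$H/P\le P-P|_{H=0}\le2H/P$ and the Cauchy-Schwarz inequality,
\begin{equation}
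\frac H\omega\le I-I_0\le\frac{2H}\omega,\qquad \omega\le I\le\sqrt{2H+4q}.
\label{basic}
\end{equation}
At fixed $q$ we have $dH/dI=\omega$ and $P^2\ge2H$. Hence
$0\le d\ln\omega/dI\le\omega/(2H)\le1/(I-I_0)$. In other words, $\omega$ increases
with $I$, while $\omega/(I-I_0)$ does not.

Let $I_*=4m/\pi$ be the separatrix action at the hump. For $s_*<s<s_1$, let
$\omega_*(s)$ be the frequency at action $I_*$ and parameter $q(s)$. By
Eq.~(\ref{shape}), $I_*-I_0\ge cm\,d(s)$. The two monotonicity properties then give,
for any action $I>I_0$,
\begin{equation}
|\omega-\omega_*|\le\omega_*\frac{|I-I_*|}{I_*-I_0}\le C\,\frac{|I-I_*|}{d(s)} .
\label{compare}
\end{equation}

The next lemma uses the improved adiabatic invariant of classical averaging
theory, whose behavior near a separatrix was analyzed by Neishtadt and by Cary,
Escande and Tennyson~\cite{AKN,cary}. We need an error that carries the factor
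$\delta(s)$, because the relevant orbit leaves the separatrix at the degenerate
point where $\dot q=0$.

\begin{lemma}\label{lem:AI}
Let $u$ solve Eq.~(\ref{radial}) on $[s',s]\subset[s_*,s_1]$ with $H\le2m^2$, and
put $\tilde H=\max\{H,1\}$.

(a) We have $|u(s)-u(s')|\le\int_{s'}^s\omega(\tilde H,q)+C\Lambda$. If $H\ge1$
throughout, then also $|u(s)-u(s')|\ge\int_{s'}^s\omega(H,q)-C\Lambda$.

(b) If $H\ge1$ and $I\ge I_*/2$ throughout, then
$|I(s)-I(s')|\le C\Lambda\,\delta(s)$.
\end{lemma}

\begin{proof}
After splitting the interval at $s_0$, we may assume that $q$ and $H$ are monotone.

(a) Evaluate the angle $\vartheta=2\pi T(v)/\bar T$ at $(\tilde H,q)$. The
difference $\vartheta-v$ is periodic in $v$ and at most $2\pi$ in size. At fixed
$v$, the logarithmic $s$-derivative of $1/P$ is bounded by
\[
D=\frac{|d\tilde H/ds|}{2\tilde H}+\frac{|\dot q|}{1+2q},
\]
and hence so are those of $T$ and $\bar T$. Therefore
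$|\dot\vartheta-\omega\dot v/P|\le4\pi D$. By monotonicity, $\int D\le C\Lambda$.
Finally $|\dot v|\le P$, with equality and a fixed sign of $\dot v$ if $H\ge1$.

(b) Orient $v$ so that $\dot v=P$. By Eq.~(\ref{pend}),
$\dot I=\dot q(\bar S-W\bar T)/2\pi$. The function
$G(v,H,q)=[\bar TS(v)-\bar ST(v)]/2\pi$ is periodic in $v$ and satisfies
$PG_v=(W\bar T-\bar S)/2\pi$. Consequently
\begin{equation}
\frac d{ds}(I+\dot qG)=\ddot q\,G+\dot q\,(G_H\dot H+G_q\dot q).
\label{improved}
\end{equation}
From $I\ge I_*/2$ we get $H+q\ge cm^2$, and so $P^2\ge H+cm^2W$. Since $W$ has a
quadratic zero, integration over a period yields
\begin{gather*}
\bar T\le C\min\{\Lambda/m,\,H^{-1/2}\},\qquad \bar S\le C/m,\\
\int\frac1{P^3}\le\frac C{mH},\qquad
\int\frac W{P^3}\le\frac{C\bar T}{m^2},\qquad
\int\frac{W^2}{P^3}\le\frac C{m^3}.
\end{gather*}
On $[0,2\pi]$ the last three integrals bound $|T_H|$, $|S_H|=|T_q|$ and $|S_q|$,
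respectively. It follows that
\[
|G|\le C\Lambda/m^2,\qquad |G_H|\le C/(m^2H),\qquad |G_q|\le C\Lambda/m^4 .
\]
We integrate Eq.~(\ref{improved}), using Eq.~(\ref{shape}) together with
$\int|\dot H|/H\le C\Lambda$ and $\int|\dot q|\le m^2$. Each term, including the
boundary terms $\dot qG$, is at most $C\Lambda\delta(s)$.
\end{proof}

\subsection{Counting sG Rings}

The number of turns made across the valley at constant action $I_*$ is
\begin{equation}
\cN(A)=\frac1{2\pi}\int_{s_*}^{s_1}\omega_*\,ds
=\frac m2\int_{s_*}^{s_1}\frac{ds}{E(k)K(k)},\qquad
\frac k{E(k)}=\frac{\sqrt{q(s)}}m .
\label{calN}
\end{equation}
Here $K$ and $E$ are the complete elliptic integrals. The second form follows on
setting $k^2=2q/(H+2q)$, which gives $I=4\sqrt q\,E/(\pi k)$ and
$\bar T=2kK/\sqrt q$. We can now state the main result.

\begin{theorem}\label{thm:count}
As $A\to+\infty$ or $A\to-\infty$, the largest number of fronts in a stable sG
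state satisfies
\begin{equation}
N(A)=\cN(A)+O(\ln^2|A|),\qquad
\cN(A)=\frac\mu{\pi^2}\sqrt{|A|}\,\ln|A|+O(\sqrt{|A|}),
\label{main}
\end{equation}
where $\mu/\pi^2=0.1045\ldots$. Every smaller positive number of fronts is attained
by a nonlinearly stable state.
\end{theorem}

\begin{proof}
The last sentence is contained in Theorem~\ref{thm:ladder}. Put $\ell=2\Lambda/m$.
Since $\delta/d\le1/\delta+1/(s_1-s)$,
\begin{equation}
\int_{s_*+\ell}^{s_1-\ell}\frac{\Lambda\,\delta(s)}{d(s)}\,ds\le C\Lambda^2 .
\label{logint}
\end{equation}
All frequencies below are at most $3m$, by Eq.~(\ref{basic}). An interval of length
$O(\ell)$ therefore contributes $O(\Lambda)$ to their integrals.

\emph{Upper bound.} Take a nonzero radial state and let $\tilde I=I(\tilde H,q)$.
As $H(s_*)<0$, we have $\tilde I(s_*)=I(1,m^2)$, which is at most $I_*+C\Lambda/m$
by Eq.~(\ref{basic}). On any subinterval of $[s_*,s_1]$ where $\tilde I>I(1,m^2)$,
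we have $H>1$ and $I>I_*$, so Lemma~\ref{lem:AI}(b) applies there. Hence
\[
\tilde I(s)\le I_*+C\Lambda\delta(s),\qquad s_*+\ell\le s\le s_1 .
\]
Recall that $\omega$ increases with $I$. By Lemma~\ref{lem:AI}(a) and
Eqs.~(\ref{compare}) and (\ref{logint}), the oscillation of $u$ on $[s_*,s_1]$ is at
most $2\pi\cN+C\Lambda^2$.

For $s\le s_*$ the oscillation is at most $2\pi$, because $H<0$ forbids $W=0$. At
$s_1$ we have $I_0=I_*$, so Eq.~(\ref{basic}) gives $H(s_1)\le Cm\Lambda$.
Equation~(\ref{tail}) then gives $|u|\le C\Lambda$ for $s\ge s_1$. Altogether,
$N\le\cN+C\Lambda^2$.

\emph{Lower bound: leaving the hump.} Let $\sigma=s_*+\ell$ and
$q_f=q(\sigma)=m^2(1-O(\ell^2))$. Define $v_0\in(0,\pi/2)$ by $q_fW(v_0)=1$, so that
$v_0\ge1/m$. Release the frozen pendulum $\ddot v=q_f\sin v$ from rest at $v_0$.
Since $\sin v\ge2v/\pi$ on $[0,\pi/2]$, it reaches $\pi$ within a time
\[
\sqrt{\frac\pi{2q_f}}\,\operatorname{arccosh}\frac\pi{2v_0}+\frac Cm<\ell .
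\]
Translate this arc so that it reaches $\pi$ at $s=\sigma$, and set $v=v_0$ before
its release. As $q\ge q_f$ on $[s_*,\sigma]$, the resulting $C^1$ function satisfies
$\ddot v\le q\sin v$ for $s<\sigma$.

Put $u=-v$ if $A>0$ and $u=-\pi-v$ if $A<0$. Continue $u$ beyond $\sigma$ as a
solution of Eq.~(\ref{radial}), with matching slope. Then $\ddot u\ge b\sin u$
everywhere, the central value of $u$ lies in $(-2\pi,0)$, and $H(\sigma)=-1$.

As before, $H\le2m^2$ for $s\ge\sigma$, and $\dot v^2/2\le H+2q\le2m^2$ on
$[\sigma,s_0]$. So $W\ge1$ and $\dot v>0$ during a time $\pi/(4m)$ after $\sigma$.
In that time $\dot H\ge cm^2\ell$, by Lemma~\ref{lem:shape}, and $H$ gains at least
$c\Lambda>2$. Thus $H(\sigma')=1$ at some $\sigma'\le\sigma+\pi/(4m)$. At this point
\[
|I(\sigma')-I_*|\le C\Lambda/m+Cm\ell^2\le C\Lambda\,\delta(\sigma').
\]

\emph{Lower bound: crossing the valley.} Let $[\sigma',s'']$ be the largest
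interval within $[\sigma',s_1]$ that starts at $\sigma'$ and on which $H\ge1$. Since
$\Lambda\ll m$, Lemma~\ref{lem:AI}(b) and continuity give $I\ge I_*/2$ and
$|I-I_*|\le C\Lambda\delta$ on all of it.

If $s''<s_1$, then $H(s'')=1$. Also $s''>s_0$, because $H$ increases up to $s_0$.
At $s''$ we have $I-I_0\le\sqrt2$, and so $cm\,d(s'')\le I_*-I_0\le C\Lambda$. In
either case, therefore, $s_1-s''\le C\ell$. By Lemma~\ref{lem:AI}(a) and
Eqs.~(\ref{compare}) and (\ref{logint}), $u$ decreases monotonically to a value
$u(s'')\le-2\pi\cN+C\Lambda^2$.

Let $n=\lfloor|u(s'')|/2\pi\rfloor$. Let $\underline u$ equal $u+2\pi n$ up to its
first zero, and let it vanish beyond. Its slope jumps upward at that zero, so it is
a compactly supported weak subsolution. Its maximum lies in
$(2\pi(n-1),2\pi n)$. Lemma~\ref{lem:sub} with $\bar u=2\pi n$ gives
$N\ge n\ge\cN-C\Lambda^2$.

\emph{Size of $\cN$.} Uniformly for $0\le k<1$ we have $1/(EK)=4/\pi^2+O(k^2)$, and
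$k^2\le Cq/m^2$. By Lemma~\ref{lem:shape}, $\cN=(2m/\pi^2)(\Lambda+O(1))$. This is
the second formula of Eq.~(\ref{main}).
\end{proof}

The theorem has a simple reading. At maximal filling the rings extend from the top
of the hump, at $r\approx2.07$, to the radius $r\approx\mu\sqrt{|A|}$ at which a
single ring costs the same energy. Their density is $\omega_*/2\pi$ per unit of
$\ln r$. For $A<0$ the ladder contains stable states of total phase close to
$3\pi$, in contrast with the straight junction of Ref.~\cite{derks}. An instance is
given below.

The launching step also applies to $\phi^4$ with large $A>0$. We replace $W$ by $V$
and $\pi$ by $1$, and use $f(v)\ge3v/2$ on $[0,1/2]$. After $\sigma$ we have
$\dot v\le m$, so $V\ge9/32$ for a time $1/(2m)$, during which $H$ again rises above
$1$. From then on $\dot v^2\ge2+m^2V(v)$, so $v$ reaches $2$ within a further time
$O(\ell)$. We apply Lemma~\ref{lem:sub} to $2-v$, cut off at its first zero, with
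$\bar u=2$. This gives a nonlinearly stable \emph{full} ring kink, which runs from
$\phi=-1+O(A^{-1/2})$ at the origin to $\phi=1$ at infinity.

\section{Explicit Examples}
\label{sec:examples}

\subsection{Half-Kinks}

The trial function $w=\sech r$ in Eq.~(\ref{Ac}) gives, for both models,
\[
|A_c|\le\frac{8\ln2+1}{6\,\mathcal C-3}<2.63,
\]
where $\mathcal C=0.9159\ldots$ is Catalan's constant. Theorem~\ref{thm:half}
therefore covers the values $A=-4$, $-6$ and $-16$ used in Ref.~\cite{KDCC}.

\subsection{Full Kinks and a $3\pi$ Ring}

The launching construction can be checked by hand at finite $A$. We treat the three
cases of Table~\ref{tab}. In each of them $b$ has one sign for $r\le7.5$, and the
equation reads $\ddot v=qf(v)$. The shape of $q$ is known from that of $g$, so the
tabulated bounds on $q$ follow from its values at the ends of the intervals.

\begin{table}[h]
\caption{Data and elementary bounds for three subsolutions.}
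\label{tab}
\begin{tabular}{lccc}
\hline
 & sG, $A=100$ & $\phi^4$, $A=100$ & sG, $A=-1000$\\
\hline
$v_0,\ v_a,\ v_b$ & $0.1,\ 3\pi/2,\ 2\pi$ & $0.01,\ 1.77,\ 2$ & $0.1,\ 3\pi/2,\ 3\pi$\\
$r_a$ & 3.8 & 3.8 & 3.6\\
lower bound $q_f$ on $q$ for $1.5\le r\le3.5$ & 86 & 86 & 726\\
upper bound on $q$ for $3.5\le r\le7.5$ & 86.2 & 86.2 & 727\\
upper bound on $q$ for $r_a\le r\le7.5$ & 79.1 & 79.1 & 695\\
upper bound on $\dot v$ at $v=u_s$ & 18.53 & 9.28 & 53.9\\
lower bound on $\dot v$ for $u_s\le v\le v_a$ & 13 & 3.7 & 37\\
lower bound on $\dot v$ for $v_a\le v\le v_b$ & 3.5 & 0.96 & 7.2\\
upper bound on the time from $u_s$ to $v_b$ & 0.58 & 0.45 & 0.70\\
\hline
\end{tabular}
\end{table}

Release $\ddot v=q_ff(v)$ from rest at $v_0$. On $[0,u_s/2]$ we have
$f(v)\ge\gamma v$, with $\gamma=2/\pi$ for sG and $\gamma=3/2$ for $\phi^4$. The
time needed to reach $u_s$ is thus at most
\[
\frac{\operatorname{arccosh}[u_s/(2v_0)]}{\sqrt{\gamma q_f}}
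+\frac{u_s/2}{\sqrt{2q_f[V(u_s/2)-V(v_0)]}}<0.6<\ln\frac{3.5}{1.5}.
\]
We let the arc reach $u_s$ at $r=3.5$, where $\dot v^2/2=q_f[V(u_s)-V(v_0)]$, and
continue it with the true equation.

The speed now decreases until $v=2u_s$. The tabulated upper bound on it shows that
$v$ cannot reach $v_a$ before $r=r_a$. Integrating $d(\dot v^2/2)=q\,dV$ with the
two upper bounds on $q$ then gives the two lower bounds on $\dot v$. In the third
case the speed increases again on $[2\pi,3\pi]$. The resulting travel times are less
than $\ln(7.5/3.5)>0.76$, so $v$ reaches $v_b$ before $r=7.5$.

Lemma~\ref{lem:sub} now applies to $v_b-v$, cut off at its first zero, with
$\bar u=v_b$. It gives nonlinearly stable states with $v_b-v_0<u(0)<v_b$. Hence at
$A=100$ both models have a full ring kink, with $u(0)>2\pi-0.1$ for sG and
$\phi(0)<-0.99$ for $\phi^4$. At $A=-1000$ the sG model has a monotone ring with
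$u(0)>3\pi-0.1$. These amplitudes were chosen to keep the arithmetic short, and they
are not thresholds.

\section{Conclusions \& Future Work}
\label{sec:concl}

The ring computed in Ref.~\cite{KDCC} is a half-kink held by the sign change of
$1+V_{\rm ext}$. It exists exactly when the vacuum is unstable, and it is unique and
nonlinearly stable. For $\phi^4$ with $A<0$ there is no other stable ring. For sG
there are $N(A)-1$ further rungs, and Eq.~(\ref{main}) determines their number up to
a squared logarithm. The same count holds for $A>0$. There the coupling is positive
everywhere, so a Josephson realization would not need a $\pi$ region.

Several questions remain. We have not shown that the stable state with a given
number $n\ge2$ of fronts is unique. For the top rung $n=N(A)$ we have in general only
spectral stability. The smallest positive amplitude that supports a stable ring has
been located only between $e^3$ and $100$. Our results also concern equilibria and
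their neighborhoods, and they do not justify the time-dependent filament equations
of Ref.~\cite{KDCC}. Radiative relaxation toward the rings, and the corresponding
count for spherical shells, are natural next problems.

\end{document}
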